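# Stability and coexistence of synchronous motions of stick-slip oscillators driven by a common DC motor

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives an analytical treatment of synchronization in a system of $N$ elastically supported disks lying on belts driven by one motor of limited power. Kudra et al. introduced the model and observed in-phase and counterphase motion of two disks numerically. Here stability is proved for any number of disks, in the same smooth friction model, when the smoothing parameter is small and the springs are symmetric or nearly so. Under explicit inequalities, which hold for the motor of the original study, the in-phase motion is stable for every $N$. The Floquet multiplier governing differences between the disks tends to the cosine of the slip duration. For weak coupling, a sharp closed-form criterion for the stability of counterphase motion is obtained, together with a third type of locking in which one disk breaks away as the other sticks. Under a further explicit condition, the number of coexisting stable periodic motions grows at least exponentially with $N$.

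**Keywords:** coupled oscillators, stick-slip, non-ideal energy sources, synchronization

## 1 Introduction

Dry friction excites vibrations in brakes, clutches and positioning mechanisms. When static friction exceeds kinetic friction, a body on a moving belt alternately sticks and slips. The discontinuous friction law is usually smoothed for computation, and the smoothed equations are singularly perturbed. For a single forced oscillator they have been analyzed rigorously in [2, 3].

A real drive also reacts to its load. A block on a belt with a limited power supply was studied in [4]. If several bodies share such a drive, they interact without being connected to each other.

Studies of synchronization of friction oscillators mostly concern direct connections, such as springs. Their methods fall into two groups:

(i) numerical computation of periodic motions and master stability functions [5–7];

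(ii) phase reduction for weak coupling [8, 9], which for a spring-coupled identical pair predicts counterphase motion.

Coupling through a common DC motor was considered by Kudra, Fasihi, Rezaei, Junaid-U-Rehman and Awrejcewicz [1]. They formulated the model for $N$ translational-rotational oscillators and simulated it for $N\le2$. With symmetric springs and one fixed initial condition, the pair moved in phase at low ratios of static to kinetic friction and out of phase at higher ratios.

To our knowledge, neither a stability criterion nor any result for $N>2$ is available for this system. The present work supplies both. The in-phase mechanism is that the first disk to break away unloads the motor, and the accelerating belt tears the other disks loose. This is a mechanical counterpart of fast threshold modulation [10] and of absorption in pulse-coupled oscillators [11]. Discontinuous coupling functions and coexisting in-phase and counterphase states are known for neural relaxation oscillators [12, 13]. Those results do not cover the present system, in which the slip phase is inertial and the drive has its own dynamics.

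Section 2 states the model. Section 3 constructs the stick-slip cycle of one oscillator with the motor and carries it over to the smooth friction law. Section 4 contains the two main theorems on the chain of oscillators, followed by examples. Section 5 summarizes the results and their limits.

## 2 Mechanical system

### 2.1 System description

Each of $N$ identical disks has a displacement $x_i$ and a rotation $\varphi_i$. All belts move with the same velocity $v$. We start from the dimensionless equations of [1] and divide all coordinates and velocities by the dimensionless kinetic friction force $\bar\mu$. In terms of the parameters of [1], we set

$$u=v_{b0}/\bar\mu,\qquad b=\beta/\bar\mu,\qquad \tau=T_b,\qquad \varepsilon=\bar\varepsilon/\bar\mu .$$

Here $u>0$ is the no-load belt speed, $\tau>0$ is the motor time constant, and $\varepsilon$ is the smoothing parameter. The coupling $b$ is the loss of speed per unit mean load.

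### 2.2 Equations of motion

With slip velocities $s_i=v-\dot x_i$, the equations are

$$
\begin{aligned}
\ddot x_i+c\dot x_i+c_{12}\dot\varphi_i+x_i+k_{12}\varphi_i&=s_iG_i,\\
m\ddot\varphi_i+c_{12}\dot x_i+c\dot\varphi_i+k_{12}x_i+\varphi_i&=-\tfrac23\dot\varphi_iG_i,\\
\tau\dot v+v&=u-\frac bN\sum_{j=1}^Ns_jG_j,
\end{aligned}\tag{1}
$$

where

$$G_i=\frac{\mathcal F(\rho_i/\varepsilon)}{\rho_i}>0,\qquad \rho_i=\sqrt{s_i^2+\dot\varphi_i^2},\qquad \mathcal F(z)=\frac z{\sqrt{1+z^2}}+\frac{\eta'z}{(1+z^2)^2}.$$

The constant $\eta'$ is chosen so that $\max\mathcal F=\eta>1$, the ratio of static to kinetic friction.

The sign of $\mathcal F'$ is that of $(1+z^2)^{3/2}-\eta'(3z^2-1)$. It follows that $\eta'>1$ and that $\mathcal F'$ has two positive zeros $z_1<\sqrt3<z_2$. The function $\mathcal F$ rises from $-\eta$ to $\eta$ on $[-z_1,z_1]$, falls to $\eta_*=\mathcal F(z_2)$, and then rises to 1. Comparison with the monotone case $\eta'=1$ gives

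$$\eta_*\ge 9\sqrt3/16>0.974 .\tag{2}$$

Unless stated otherwise, $k_{12}=c=c_{12}=0$. A periodic motion is called *stable* if all its Floquet multipliers, except the simple multiplier 1, lie inside the unit circle. For the chain, this refers to the full $(4N+1)$-dimensional system (1), rotations included. We write

$$a=\eta-1,\qquad w=u-b,\qquad M=\tau+b,\qquad \theta=\tau/M,\qquad \gamma=b/M^2 .$$

## 3 Single oscillator driven by a DC motor

### 3.1 Stick-slip cycle

Take $N=1$ and $\varphi=0$, and put $p=\theta v+(1-\theta)\dot x$. Then (1) becomes

$$
\dot x=p-\theta s,\qquad M\dot p=u-p-bx-(1-\theta)s,\qquad \theta\dot s=\Gamma-F-\gamma s,\tag{3}
$$

where $F=\mathcal F(s/\varepsilon)$ and $\Gamma=(\tau x+u-p)/M$. Friction appears only in the last equation. In particular, $\dot\Gamma$ is an affine function of $(x,p,s)$.

The *limit system* is (3) with two modes: stick, where $s=0$ and $F=\Gamma$, and slip, where $s>0$ and $F=1$. A *regular cycle* is a periodic motion of this system with one interval of each mode, such that:

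- during stick $|\Gamma|<\eta$ until breakaway, at which $\Gamma=\eta$ and $\dot\Gamma>0$;
- at the end of slip, $-\eta<\Gamma<\eta_*$.

Its slip duration is denoted by $\sigma$. The derivative of its one-dimensional return map is denoted by $\Lambda$.

**Proposition 1.** *Let $b>0$, $4bM<1$ and $\eta b<u$. Let $\lambda$ be the smaller root of $M\lambda^2-\lambda+b=0$, and put $\bar v=w/(1-\tau\lambda)$. Suppose that*

$$
\theta(a-2bw)-\frac{ab}Me^{-\pi/\tau}>0.026,\tag{4a}
$$
$$
(2\lambda+\sqrt{2\tau\lambda})\,\bar v<2,\tag{4b}
$$
$$
e^{-\pi/\tau}+\Big(\frac bM+\lambda\Big)\sqrt{1+\tau^{-2}}<1.\tag{4c}
$$

*Then there is a regular cycle with $\pi<\sigma<2\pi$ and $|\Lambda|<1$.*

**Proof.** Put $y=x-1$. During stick $\dot y=v$, and the belt acceleration $\alpha=\dot v$ satisfies

$$M\alpha=w-v-by,\qquad \Gamma=1+y+\alpha,\qquad M\dot\Gamma=\tau v-\alpha .\tag{5}$$

The quantity $r=\alpha+\lambda v$ obeys $\dot r=-\lambda'r$, where $\lambda'=1/M-\lambda>\lambda$.

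Index 0 marks the end of stick, and index 1 the beginning of the next stick. The breakaway condition reads

$$y_0=a-\alpha_0,\qquad v_0=w-ab-\tau\alpha_0 .\tag{6}$$

Let $J$ be the segment $-\lambda v_0\le\alpha_0\le0$ of this line. On $J$ we have $0<w-ab\le v_0\le\bar v$ and $a\le y_0\le a+\lambda\bar v$. We show that the return map sends $J$ into itself.

*Slip.* The point $(y,\dot y)$ moves on a circle of radius $R=(y_0^2+v_0^2)^{1/2}$, while $v=w+(v_0-w)e^{-t/\tau}$. By (4a), $a>2bw$. Since $v$ lies between $v_0$ and $w$,

$$R^2-v^2\ge a^2-2abw\ge(a-2bw)^2 .$$

We have $\dot s=y+(w-v)/\tau$ and $\dot s(0)=a/\theta$. As long as $\dot y>0$, we have $y\ge y_0$ and $\dot s\ge\min(y_0,a/\theta)>0$. During the next half-turn, $\dot y\le0$ and $s\ge v>0$. In the last quarter, $\dot y$ rises to $R>v$.

Slip therefore ends in this quarter, at a time $\sigma\in(\pi,2\pi)$, with $y_1\le-(a-2bw)$ and $w-v_1\le abe^{-\pi/\tau}$. By (4a) and (2),

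$$\Gamma_1=1+(\tau y_1+w-v_1)/M<0.974<\eta_* .$$

*Stick.* Since $v_1\le\bar v$ and $y_1<0$, we have $Mr_1=w-by_1-(1-\lambda M)v_1>0$. Hence $r>0$, and $v\ge v_1e^{-\lambda t}>0$, with $t$ now counted from the beginning of stick. The ratio $q=r/v$ satisfies $\dot q=-q(\lambda'-\lambda+q)<0$, so $\alpha/v$ strictly decreases.

By (5), $\dot\Gamma$ changes sign at most once, from negative to positive. Unlimited stick would give $\Gamma\to u/b>\eta$. Thus $\Gamma$ reaches $\eta$ with $\dot\Gamma>0$.

At that instant $\alpha>-\lambda v$, because $r>0$. Also $\alpha\le0$: otherwise $\alpha$ would have been positive throughout the stick, giving $v>v_1\ge w-ab$ and contradicting (6). The new breakaway point therefore lies in $J$.

It remains to exclude backward slip. The minimum of $\Gamma$ occurs at the beginning of stick or where $\alpha=\tau v>0$. In both cases it exceeds $1+y_1-\lambda\bar v$. Moreover,

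$$y_1^2=y_0^2+v_0^2-v_1^2\le y_0^2+\bar v^2-w^2\le y_0^2+2\tau\lambda\bar v^2 .$$

Hence $\Gamma>1-a-(2\lambda+\sqrt{2\tau\lambda})\bar v>-\eta$ by (4b).

Both events are transversal, so the return map is smooth. It has a fixed point in $J$, which is a regular cycle.

*Multiplier.* The vector $(\delta y,\delta v)=(1,\tau)$ is tangent to $J$. At the end of slip it gives

$$|\delta y_1|\le\sqrt{1+\tau^2},\qquad |\delta p_1|\le\tau e^{-\pi/\tau}+\frac bM\sqrt{1+\tau^2}.$$

These two variations are continuous at sticking, because $\dot x$ and $\dot p$ are continuous there. A stick of duration $t_k$ multiplies areas by $e^{-t_k/M}$. Taking determinants with the vector field $(v,\alpha)$ yields

$$\Lambda(\tau v_0-\alpha_0)=e^{-t_k/M}(v_1\delta p_1-\alpha_1\delta y_1).$$

Here $\tau v_0-\alpha_0\ge\tau v_0$ and $v_1e^{-t_k/M}\le v_0$. We also have $|\alpha_1|e^{-t_k/M}\le\lambda v_0$. For $\alpha_1\le0$ this follows from $|\alpha_1|<\lambda v_1$. For $\alpha_1>0$ it follows from $\alpha_1e^{-t_k/M}\le r_1e^{-\lambda't_k}=r_0\le\lambda v_0$.

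Thus $|\Lambda|$ is at most the left side of (4c). ∎

### 3.2 Passage to the smooth friction model

Along a solution of (3), put $z=s/\varepsilon$, $\nu=\dot s$ and $d(t)=\mathcal F'(z)/\varepsilon$. An infinitesimal difference $\xi$ between the displacements of two disks obeys

$$\ddot\xi+d(t)\dot\xi+\xi=0 .\tag{7}$$

At breakaway, $d$ takes negative values of order $1/\varepsilon$. The main task is to control the resulting amplification.

**Lemma 1.** *Let $b\ge0$, and let a regular cycle with $|\Lambda|<1$ be given. For small $\varepsilon$, system (3) has a periodic solution that converges to this cycle as $\varepsilon\to0$. Its multipliers tend to $1$, $\Lambda$ and $0$. If $b>0$, the multipliers of (7) tend to $\cos\sigma$ and $0$.*

**Proof.** Let $t_b$ and $t_r$ be the times of breakaway and sticking in the limit system. We surround them by windows of half-width $h$, and let first $\varepsilon\to0$ and then $h\to0$. Constants $C$ are independent of both parameters, while $C_h$ and $O_h$ may depend on $h$. Positive and negative parts are marked by superscripts $\pm$.

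*Step 1: the motion.* Since $|F|\le\eta$, solutions and their first derivatives are uniformly bounded over one circuit. While $|\Gamma|<\mathcal F(z_0)$ for some $z_0<z_1$, the strip $|z|\le z_0$ is forward invariant. There $s=O(\varepsilon)$, so $(x,p)$ converges to the stick solution.

On a short fixed interval after $t_b$ we have $\dot\Gamma\ge1/C$, and hence

$$\theta\dot s+\gamma s\ge\Gamma-\eta\ge(t-t_b)/C-o(1).$$

Thus $s(t)$ stays away from zero at each $t>t_b$ in this interval, and $F(t)\to1$. By dominated convergence the solution follows the limiting slip, and it continues to do so until $t_r$.

Choose $z_0$ so close to $z_1$ that $F\ge\eta_*$ for $z\ge z_0$. Near $t_r$ we then have $\dot s\le-1/C$ until $z$ enters the strip, which happens at time $t_r+o(1)$.

This argument is uniform for initial points near the cycle. Take a section $\Gamma=\text{const}$ shortly before breakaway, met by the cycle at $p=p_*$. Since $|\Lambda|<1$, the return map sends the rectangle $|p-p_*|\le\delta$, $|z|\le z_0$ into itself, for any small $\delta$ and all sufficiently small $\varepsilon$. Brouwer's theorem gives the periodic solution.

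*Step 2: variations away from breakaway.* The variations $(\delta x,\delta p)$ satisfy equations with bounded coefficients, and

$$\theta\,\delta\dot s=\delta\Gamma-(d+\gamma)\delta s,\qquad \theta\dot\nu=\dot\Gamma-(d+\gamma)\nu .\tag{8}$$

In slip, outside the windows, $d=O_h(\varepsilon^2)$. In stick, outside the windows, $d\ge1/(C_h\varepsilon)$. There $\delta s$, $\nu$ and $\dot\xi$ are $O_h(\varepsilon)$ after an initial layer.

Consequently $\dot d=O_h(1/\varepsilon)$ in stick, and $\omega=d\,\nu-\dot\Gamma$ obeys $\dot\omega=-(d/\theta)\omega+O_h(1)$. This gives

$$\dot F=d\,\nu\to\dot\Gamma\quad\text{uniformly in stick, outside the windows.}\tag{9}$$

In the sticking window, $d$ is negative only while $\dot s\le-1/C$. Hence $\int d^-\,dt\le C\int|\mathcal F'|\,dz\le C$, and $\delta s$ and $\dot\xi$ remain bounded. The variations $\delta x$, $\delta p$ and $\xi$ change by $O(h)$, and at the end of the window $\delta s$ and $\dot\xi$ are $O_h(\varepsilon)$.

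*Step 3: variations at breakaway.* Put $t_\pm=t_b\pm h$ and

$$E(t,t')=\exp\Big(-\frac1\theta\int_{t'}^t(d+\gamma)\Big),\qquad I(t)=\int_{t_-}^tE(t,t')\,dt' .$$

By (8),

$$\theta\nu(t)=\theta E(t,t_-)\nu(t_-)+\int_{t_-}^tE(t,t')\dot\Gamma(t')\,dt'.\tag{10}$$

We have $\nu(t_-)>0$ by (9), and $\dot\Gamma\ge1/C$ throughout the window. Therefore

$$\nu>0,\qquad I(t)\le C\nu(t)\le C\qquad(t_-\le t\le t_+).\tag{11}$$

Starting (10) at $t_m=t_b-h/2$ instead gives $E(t,t_m)\le\nu(t)/\nu(t_m)\le C_h/\varepsilon$ for $t\ge t_m$. On $[t_-,t_m]$ we have $d\ge1/(C_h\varepsilon)$, so $E(t_m,t_-)$ is exponentially small. Hence $E(t,t_-)\le1$ in the whole window. The initial values $\nu(t_-)$, $\delta s(t_-)$ and $\dot\xi(t_-)$ therefore contribute only $o(1)$ below.

We now have $\theta\,\delta s=\int E\,\delta\Gamma\,dt'+o(1)$. By (11), $\delta s$ stays bounded and $(\delta x,\delta p)$ changes by $O(h)$. Comparing with (10), and using $\theta\nu(t_+)=a+O(h)+o(1)$, we obtain

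$$\delta s(t_+)=\frac a\theta\,\frac{\delta\Gamma(t_b)}{\dot\Gamma(t_b)}+O(h)+o(1).$$

The limit system has the same jump, since the perturbation advances breakaway by $\delta\Gamma/\dot\Gamma$. Together with Step 2, this shows that the monodromy matrix, based in stick, converges to that of the limit system. The eigenvalues of the latter are $1$, $\Lambda$ and $0$.

For (7) the kernel is different: $\exp(-\int_{t'}^td)\le CE(t,t')^\theta$. Hölder's inequality and (11) give

$$
|\dot\xi(t)|\le C\max|\xi|\int_{t_-}^tE^\theta dt'+o(1)\le C\max|\xi|\;h^{1-\theta}+o(1).\tag{12}
$$

If $b>0$, then $\theta<1$, so in the limit breakaway leaves $(\xi,\dot\xi)=(\xi_0,0)$ unchanged. Slip carries this vector to $(\xi_0\cos\sigma,-\xi_0\sin\sigma)$, and sticking removes its second component. The monodromy matrix of (7) thus tends to $\operatorname{diag}(\cos\sigma,0)$. ∎

## 4 Chain of oscillators driven by a DC motor

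### 4.1 In-phase motion

**Theorem 1.** *Under the assumptions of Proposition 1 there is $\varepsilon_0>0$, independent of $N$, such that for $0<\varepsilon<\varepsilon_0$ and every $N\ge2$, system (1) has a stable in-phase stick-slip motion. As $\varepsilon\to0$, $N-1$ of its multipliers tend to $\cos\sigma$.*

*For each such $\varepsilon$, a stable in-phase motion persists for $(k_{12},c,c_{12})$ in a neighborhood of zero that does not depend on $N$.*

**Proof.** Let all disks follow the solution of Lemma 1. Following the standard decomposition [14], the variational equations split into three parts.

1. Equal translational variations, together with the variation of $v$, obey the linearization of (3). Their nontrivial multipliers tend to $\Lambda$ and 0.

2. Translational variations with zero sum do not load the motor. They obey $N-1$ copies of (7), with multipliers tending to $\cos\sigma$ and 0. Since $\pi<\sigma<2\pi$, we have $|\cos\sigma|<1$.

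3. Each rotation obeys $m\,\delta\ddot\varphi+\frac23G(t)\,\delta\dot\varphi+\delta\varphi=0$ with $G>0$. The energy of every nonzero solution strictly decreases over a period, so both multipliers lie inside the unit circle.

For nonzero $k_{12},c,c_{12}$, the linearization still splits into one block of size 5 and $N-1$ identical blocks of size 4. Neither block depends on $N$. The implicit function theorem and continuity of the multipliers give the last statement. ∎

### 4.2 Coupling function of a weakly loaded drive

We now fix a small $\varepsilon$ and let $b\to0$. Assume $\eta>1.026$ and define

$$L=\frac{\eta-1}u,\qquad \sigma=2\pi-2\arctan L,\qquad P=\sigma+2L,\qquad \kappa=\frac{2L}{1+L^2}.\tag{13}$$

For $b=0$ and $v=u$, the limit system has the following cycle. On $(0,\sigma)$ the disk slips, with $x=1+a\cos t+u\sin t$. On $(\sigma,P)$ it sticks, and $x$ rises from $1-a$ to $1+a$. Note that $\sin\sigma=-\kappa$ and $1-\cos\sigma=\kappa L$.

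This cycle is regular by (2), and $\Lambda=e^{-P/\tau}$. Lemma 1 therefore gives a stable cycle of

$$\dot x=u-s,\qquad\dot s=x-F,$$

with period $P_\varepsilon\to P$. Let $(Z,W)$ be its periodic adjoint solution:

$$\dot Z=-W,\qquad \dot W=Z+d\,W,\qquad Z\dot x+W\nu=1 .\tag{14}$$

Let $g_\varepsilon$ be the periodic solution of $\tau\dot g_\varepsilon+g_\varepsilon=F-1$. The coupling function is

$$H_\varepsilon(\psi)=-\int_0^{P_\varepsilon}\big[Z(t)g_\varepsilon(t+\psi)+W(t)\dot g_\varepsilon(t+\psi)\big]dt .\tag{15}$$

In the limit, $(F-1)/u$ equals 0 in slip and $t-\sigma-L$ in stick. Hence $g_\varepsilon\to ug$ uniformly, where $g$ is $P$-periodic and

$$
g(t)=\begin{cases}g_0e^{-t/\tau},&0\le t\le\sigma,\\ t-\sigma-L-\tau+Ae^{-(t-\sigma)/\tau},&\sigma\le t\le P,\end{cases}
$$

$$
g_0=\frac{L-\tau+(L+\tau)e^{-2L/\tau}}{1-e^{-P/\tau}},\qquad A=\frac{L+\tau+(L-\tau)e^{-\sigma/\tau}}{1-e^{-P/\tau}} .
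$$

Both constants are positive, the first because $L/\tau>\tanh(L/\tau)$.

**Lemma 2.** *As $\varepsilon\to0$, the functions $H_\varepsilon$ and $H_\varepsilon'$ converge, uniformly on compact subsets of $(0,P)\setminus\{\sigma\}$, to*

$$H(\psi)=-\int_\sigma^Pg(t+\psi)\,dt+\kappa g(\psi)-\kappa L\dot g(\psi)\tag{16}$$

*and to $H'$, respectively. Moreover, $H_\varepsilon'(0)\to+\infty$.*

**Proof.** We use the notation of Lemma 1, with $\theta=1$, $\gamma=0$, $\Gamma=x$ and $t_b=0$.

*Step 1: the adjoint solution.* The planar monodromy matrix, based in stick, tends to $\operatorname{diag}(1,0)$. Hence $(Z,W)\to(1/u,0)$ in stick. Integrate (14) backward. In the sticking window, the bound $\int d^-\,dt\le C$ gives $W=O(h)+o(1)$. In slip we then obtain

$$Z\to\frac{\cos(\sigma-t)}u,\qquad W\to-\frac{\sin(\sigma-t)}u .$$

The convergence is uniform outside any neighborhood of breakaway. In the breakaway window,

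$$W(t')=E(t_+,t')W(t_+)-\int_{t'}^{t_+}E(t,t')Z(t)\,dt .\tag{17}$$

By (11), $\int|W|\le C+Ch\max|Z|$. Also $\max|Z|\le C+\int|W|$. Both quantities are therefore bounded for small $h$. Finally,

$$\int_{t_-}^{t_+}W\,dt=Z(t_-)-Z(t_+)=\frac{\kappa L}u+O(h)+o(1).\tag{18}$$

Thus the weak limit of $W$ contains a point mass $\kappa L/u$ at $t=0$.

*Step 2: convergence.* For $\psi\ne0,\sigma$, the bounded function $\dot g_\varepsilon(t+\psi)$ converges uniformly near $t=0$. We can therefore pass to the limit in (15). In slip the limiting integrand is the derivative of $-\sin(\sigma-t)g(t+\psi)$, and (16) follows.

For the derivative we use

$$\tau H_\varepsilon'+H_\varepsilon=-\int_0^{P_\varepsilon}\big[Z(t)(F(t+\psi)-1)+W(t)\dot F(t+\psi)\big]dt .\tag{19}$$

The total variation of $F$ is uniformly bounded. Outside the windows this follows from (9) and from $d\to0$ in slip. In the breakaway window $z$ is monotone. In the sticking window $z$ is monotone until it enters the strip, and afterwards $|\dot F|=d\,|\nu|\le|\dot x|-\frac{\mathrm d}{\mathrm dt}|\nu|$. Hence $\dot F$ converges weakly as a measure.

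Split (19) by a smooth cutoff near $t=0$. Near $t=0$, the factor $\dot F(t+\psi)$ converges uniformly and $W$ converges weakly. Elsewhere, $W$ converges uniformly to a continuous function and $\dot F$ converges weakly. Thus $H_\varepsilon'$ converges locally uniformly, and its limit must be $H'$.

*Step 3: the slope at zero.* At $\psi=0$, all terms of (19) other than $\tau H_\varepsilon'(0)$ are bounded, except possibly $\int W\dot F$ over the breakaway window. There $\dot F=\dot x-\dot\nu$. The product $Y=W\nu=1-Z\dot x$ is bounded, and $\dot Y=W\dot x+Z\nu$. Integrating $W\dot\nu=Y\frac{\mathrm d}{\mathrm dt}\ln\nu$ by parts, and noting that $\nu\ln\nu$ is bounded, we get

$$\tau H_\varepsilon'(0)=\int_{t_-}^{t_+}W\dot x\,\ln\frac1\nu\,dt+O(1),\tag{20}$$

with a bound on the remainder that is independent of $h$.

We first show that $W^-$ is negligible in (20). Let $t_f$ be the time at which $z=z_1$. After $t_f$, the coefficient $d$ is positive only for $z>z_2$, where $\nu=x-F\ge a/2$. Hence $\int_{t_f}^{t_+}d^+\,dt\le C$, and $1/E(t_+,t)\le C$ for $t\ge t_f$. Write (17) as

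$$W(t')=E(t_+,t')\Big[W(t_+)-\int_{t'}^{t_+}\frac{Z(t)}{E(t_+,t)}\,dt\Big].$$

Since $W(t_+)=\kappa/u+O(h)+o(1)$, we have $W>0$ on $[t_f,t_+]$. Using (17) with $t_f$ in place of $t_+$, and then (11),

$$\int_{t_-}^{t_+} W^-\,dt\le C\int_{t_-}^{t_f}I\,dt\le C\int_{t_-}^{t_f}\nu\,dt=C\,[s(t_f)-s(t_-)]=O(\varepsilon).$$

By (8), (9) and $d\le C/\varepsilon$, we also have $\nu\ge\varepsilon/C_h$ in the window. The contribution of $W^-$ to (20) is therefore $O_h(\varepsilon\ln(1/\varepsilon))$.

Where $\nu\ge\sqrt h$, we have $|W|=|Y|/\nu\le C/\sqrt h$. This set carries only $O(\sqrt h)$ of the mass (18), and on it $\ln(1/\nu)\ge-C$. On the remaining set, $\ln(1/\nu)\ge\frac12\ln(1/h)$. Since $\dot x=u+O(h)+o(1)$,

$$\liminf_{\varepsilon\to0}\tau H_\varepsilon'(0)\ge\tfrac14\kappa L\ln(1/h)-C$$

for every small $h$. This proves the last statement. ∎

### 4.3 Counterphase, multi-phase and hand-over motions

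Differentiating (16) gives $H'(\psi)=g(\psi+\sigma)-g(\psi)+\kappa\dot g(\psi)-\kappa L\ddot g(\psi)$. Between the points $2L$ and $\sigma$, this is

$$
H'(\psi)=\begin{cases}
g_0e^{-\psi/\tau}\Big[e^{2L/\tau}-1-\dfrac{\kappa(L+\tau)}{\tau^2}\Big],&2L<\psi<\sigma,\\[2mm]
\sigma+\kappa-Be^{-(\psi-\sigma)/\tau},&\sigma<\psi<2L,
\end{cases}\tag{21}
$$

where

$$B=A\Big[1-e^{-\sigma/\tau}+\frac{\kappa(L+\tau)}{\tau^2}\Big].$$

The first expression in (21) is always positive, because $\kappa<2L$ and $e^{2L/\tau}-1>2L/\tau+2L^2/\tau^2$. Define the critical spacing

$$
\ell=\begin{cases}2L,&2L<\sigma,\\[1mm] \sigma+\tau\max\Big(0,\ \ln\dfrac B{\sigma+\kappa}\Big),&2L>\sigma .\end{cases}\tag{22}
$$

For $2L>\sigma$, also put

$$D=-\int_\sigma^{2L}H'\,d\psi=\tau B\big(1-e^{-(2L-\sigma)/\tau}\big)-(\sigma+\kappa)(2L-\sigma).$$

**Theorem 2.** *Let $\eta>1.026$ and $2L\ne\sigma$, and fix $\delta_1>0$. For every sufficiently small $\varepsilon$ there are $b_0,\delta>0$, independent of $N$, such that the following hold for $0<b<b_0$.*

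*(a) The in-phase motion is stable for every $N$.*

*(b) For $N=2$ there is a counterphase motion, with a shift of exactly half a period. It is stable if $P>2\ell$ and unstable if $P<2\ell$.*

*(c) Let $K\ge2$ and $P>K\ell$. Divide the disks into $K$ ordered groups, with fractions $n_k$ satisfying $|n_k-1/K|\le\delta$. Then there is a stable periodic motion in which each group moves in phase, and successive groups are shifted by approximately $1/K$ of the period. The shift is exact for equal groups. Consequently, as $N\to\infty$, at least $(1-o(1))K^{N-1}$ stable periodic motions coexist.*

*(d) Let $N=2$, $2L>\sigma$ and $0<D<\kappa L^2/\tau$. Then an open set of initial conditions is attracted to periodic motions whose lag is within $\delta_1$ of $\sigma$. In these hand-over motions, one disk breaks away as the other sticks.*

**Proof.** Consider motions without rotation in which the disks of each group coincide. With $v=u-bV$, the equations are

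$$\dot x_k=u-s_k-bV,\qquad\dot s_k=x_k-F_k-b\dot V,\qquad\tau\dot V+V=\sum_ln_lF_l .\tag{23}$$

They depend on $N$ only through the fractions $n_l$. At $b=0$ they have an exponentially attracting invariant torus filled with orbits of period $P_\varepsilon$. On this torus, $V=1+\sum_ln_lg_\varepsilon(t+\psi_l)$.

We use the classical theorem on weakly coupled limit cycles, which combines Malkin's theorem [15, Ch. 9] with persistence of normally hyperbolic manifolds [16]. Such a torus persists for small $b$ and attracts nearby motions with asymptotic phase. Over one period, the phases change by the perturbation integrated against the adjoint solution, with an error $O(b^2)$ in $C^1$. Here, up to a shift common to all phases,

$$\psi_k\mapsto\psi_k+b\sum_ln_lH_\varepsilon(\psi_l-\psi_k)+O(b^2).\tag{24}$$

Call a configuration *locked* if the sums in (24) are equal for all $k$. If their Jacobian has a simple zero eigenvalue, the configuration continues to a locally unique periodic orbit. Each other eigenvalue $\mu$ gives a multiplier $1+b\mu+o(b)$, and the multipliers normal to the torus lie inside the unit circle. These statements are uniform on compact sets of fractions.

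*Parts (a) and (c).* For equal fractions, the configuration $\psi_k=kP_\varepsilon/K$ is locked by symmetry. If $P>K\ell$, all lags $jP/K$ with $1\le j<K$ lie strictly between $2L$ and $\sigma$, and $H'(jP/K)>0$ by (21) and (22). Lemma 2 then gives

$$H_\varepsilon'(\psi_l-\psi_k)>0\quad\text{for all }k,l,\text{ including }k=l.\tag{25}$$

The Jacobian has positive off-diagonal entries and zero row sums. By the Perron–Frobenius theorem, zero is a simple eigenvalue and all the others have negative real parts. The implicit function theorem extends the locked configuration, and (25), to nearby fractions.

Differences within group $k$ obey (7), evaluated along that group's motion. To find the corresponding multipliers, split the group into two halves in (23), as is usual for cluster states [17]. One multiplier stays inside the unit circle as $b\to0$. By (24), the other is

$$1-b\sum_ln_lH_\varepsilon'(\psi_l-\psi_k)+o(b),$$

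which lies in $(0,1)$ by (25). Rotations decay as in Theorem 1. This proves stability, and the case $K=1$ proves (a).

For equal groups, uniqueness and cyclic symmetry make the shifts exact. By the law of large numbers, a fraction $1-o(1)$ of the $K^N$ assignments of disks to groups satisfies $|n_k-1/K|\le\delta$ for all $k$. An orbit determines its assignment up to $K$ cyclic relabelings. Counting relabelings, as in [18], gives the bound in (c).

*Part (b).* For two disks at lag $P_\varepsilon/2$, the nonzero eigenvalue is $-H_\varepsilon'(P_\varepsilon/2)$, which tends to $-H'(P/2)$. By (21) and (22), this limit is negative for $P>2\ell$ and positive for $P<2\ell$.

*Part (d).* By (24), the lag changes in one period by $-\frac b2[H_\varepsilon(\psi)-H_\varepsilon(-\psi)]+O(b^2)$. Near $\sigma$, for $\psi\ne\sigma$, the bracket tends to $\Delta(\psi)=H(\psi)-H(P-\psi)$.

At $\sigma$, the function $\dot g$ jumps by $-L/\tau$, so $H$ jumps by $\kappa L^2/\tau$. Therefore

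$$\Delta(\sigma^-)=D-\kappa L^2/\tau<0<D=\Delta(\sigma^+).$$

A short interval around $\sigma$ is thus mapped into itself by the return map on the torus. This map is an increasing circle map, so every orbit in the interval tends to a fixed point. Attraction to the torus with asymptotic phase completes the proof. ∎

### 4.4 Examples

The main parameter set of [1] is $\bar\mu=0.0491$, $v_{b0}=0.0112$, $\beta=0.0014$ and $T_b=0.5$. It gives

$$u\approx0.2281,\qquad b\approx0.02851,\qquad \theta\approx0.9461,\qquad\lambda<0.029,\qquad 4bM<0.061 .$$

The left sides of (4b) and (4c) are below 0.05 and 0.19, respectively. The left side of (4a) increases with $\eta$ and exceeds 0.036 at $\eta=1.05$. Since $u/b=8$, Theorem 1 applies to every $N$ throughout the range

$$1.05\le\eta<8 .$$

The upper end is the stall load of the motor.

Table 1 evaluates the criteria of Theorem 2 for the same $u$ and $\tau$, in the limit of weak coupling. Its entries come directly from (13) and (22).

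**Table 1.** Motions coexisting with the stable in-phase motion at weak coupling.

| $\eta$ | $L$ | $\sigma$ | $P$ | $\ell$ | Counterphase | $K$ allowed in Theorem 2(c) |
|---|---|---|---|---|---|---|
| 1.2 | 0.88 | 4.84 | 6.60 | 1.75 | stable | 2, 3 |
| 1.5 | 2.19 | 4.00 | 8.38 | 4.82 | unstable | none |
| 2 | 4.38 | 3.59 | 12.36 | 4.81 | stable | 2 |
| 5 | 17.54 | 3.26 | 38.33 | 5.20 | stable | 2, …, 7 |

Counterphase motion loses stability and then regains it as $\eta$ grows. At $\eta=1.5$ we have $D\approx4.8$ and $\kappa L^2/\tau\approx7.3$, so hand-over locking occurs. At $\eta=5$, at least $(1-o(1))\,7^{N-1}$ stable periodic motions coexist.

For any motor time constant, counterphase motion is stable at weak coupling whenever stick is shorter than slip. This condition reads $L+\arctan L<\pi$, that is, $L<2.028\ldots$

## 5 Concluding remarks

The synchronization observed for two disks in [1] has been given a proof that applies to any number of disks. In-phase motion is stable in an explicit range of finite coupling. The reason is that at breakaway, differences between disks are amplified only by the power $\theta<1$ of the factor that amplifies their common motion.

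At weak coupling, counterphase stability is decided by the single inequality $P>2\ell$. The same critical spacing yields multi-phase motions and exponentially many attractors. In the ranges covered, the in-phase motion does not lose stability as $\eta$ increases. This suggests that the switch reported in [1] for symmetric springs is a change of basin of attraction.

The results have three limits:

- The thresholds $\varepsilon_0$ and $b_0$ are not estimated, so the particular value $\bar\varepsilon=10^{-5}$ used in [1] is not certified. The exponent $1-\theta$ in (12) is small for that motor, and convergence to $\cos\sigma$ may be slow.
- Spring asymmetry is allowed only in a neighborhood of zero, which may depend on $\varepsilon$. The strongly asymmetric, multi-periodic regimes of [1] are not covered.
- All stability statements are local, and the sizes of the basins remain to be determined.
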